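\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Marcinkiewicz averages of smooth projections:\\ a proof with two caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bownik, Dziedziul and Kamont proved that every ball in the sphere carries a smooth orthogonal projection whose average over all rotations is a positive multiple of the identity. We give a short proof of their theorem, including its function-space part. An inversion gives two smooth projections on a small cap whose sum is a multiplication operator. Rotating one of them to a disjoint cap turns the sum into a projection and does not change its average. The argument extends to all homogeneous spaces of compact Lie groups.
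\end{abstract}

\maketitle

\section{The theorem}

Let $S=\mathbb S^{d-1}$ with $d\ge2$, and let $G=SO(d)$. Write $\sigma$ and $\mu$ for their invariant probability measures, and put $T_bf(x)=f(b^{-1}x)$ for $b\in G$.

A \emph{Hestenes operator localized on} an open set $\Omega$ is a finite sum of operators
\[
H_{\varphi,\Phi,V}f(x)=
\begin{cases}\varphi(x)f(\Phi(x)),&x\in V,\\ 0,&x\notin V,\end{cases}
\]
where $\Phi:V\to V'$ is a smooth diffeomorphism between open subsets of $\Omega$, and $\varphi$ is a real smooth function with compact support in $V$.

\begin{theorem}[Bownik--Dziedziul--Kamont {\cite[Theorem 1.1]{BDK}}]\label{main}
Let $\Omega\subset S$ be a ball, or any nonempty open set. There are a Hestenes operator $P$ localized on $\Omega$ and a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] $P$ is an orthogonal projection on $L^2(S)$, and for every $f\in L^2(S)$,
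\begin{equation}\label{avg}
\int_G T_bPT_b^{-1}f\,d\mu(b)=cf
\end{equation}
as a Bochner integral.
\item[(ii)] Let $X$ be a Triebel--Lizorkin space $\mathbf F^s_{p,q}(S)$ or a Besov space $\mathbf B^s_{p,q}(S)$ with $0<p,q<\infty$ and $s\in\R$, a Sobolev space $W^k_p(S)$ with $1\le p<\infty$ and $k\ge0$, or $C^k(S)$ with $k\ge0$. Then \eqref{avg} holds for every $f\in X$ as a Pettis integral, and as a Bochner integral if $X$ is a Banach space.
\end{enumerate}
\end{theorem}

As in \cite{BDK}, the Pettis identity $\int F\,d\mu=v$ means that for every continuous linear functional $\Lambda$ on $X$, the function $\Lambda\circ F$ is integrable and its integral is $\Lambda v$.

\subsection*{Previous work}
Smooth projections on the line, built from a bell function, a reflection and a choice of sign, are due to Coifman and Meyer \cite{CM} and to Auscher, Weiss and Wickerhauser \cite{AWW}. They were carried to the sphere in \cite{BD}, using reflections weighted by a Jacobian, and to Riemannian manifolds in \cite{BDK1}.

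The only earlier proof of Theorem \ref{main} that I know is the original one \cite[\S\S4--7]{BDK}. It builds a projection on a box in spherical coordinates, with opposite signs on opposite faces so that the reflection terms cancel on average. It treats the circle first, develops a calculus of latitudinal operators, and then inducts on the dimension, using a lifting lemma from \cite{BD} and integration over the cosets of a stabilizer. For (ii) it uses atomic decompositions to bound the rotations uniformly, followed by a density argument.

\subsection*{What is new}
I keep the classical bell-and-reflection formula. From \cite{BDK} I keep the cancellation of opposite signs and the final density argument. The new idea is to put the two signs on \emph{two disjoint caps}. A cap needs only one reflection, whatever the dimension. So $P$ is given by one explicit formula, and its average is found by one change of variable. The separate circle case, the latitudinal calculus, the lifting lemma, the coset integration and the induction all disappear. In (ii), a standard Baire category argument replaces the atomic decompositions.

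Sections \ref{construction} and \ref{spaces} contain the whole proof. It uses no earlier result on smooth projections. Section \ref{homogeneous} deduces an extension to compact homogeneous spaces, which appears to be new.

\section{The projection and its average}\label{construction}

\begin{lemma}\label{cap}
Let $D\subset S$ be an open cap smaller than a hemisphere. There are Hestenes operators $P_+$ and $P_-$ localized on $D$, both orthogonal projections on $L^2(S)$, and a real smooth function $w\not\equiv0$ supported in $D$, such that
\[
P_+f+P_-f=2w^2f .
\]
\end{lemma}

\begin{proof}
A stereographic projection followed by a dilation identifies $S$ with $\R^{d-1}\cup\{\infty\}$ and $D$ with $\{|y|<2\}$. The inversion $\tau(y)=y/|y|^2$, which exchanges $0$ and $\infty$, is a smooth involution of $S$. Choose a real $h\in C^\infty(S)$ that is supported in $D$ and positive on $\{|y|\le1\}$. Then $h$ and $h\circ\tau$ have no common zero, so
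\[
w=\frac{h}{\sqrt{h^2+(h\circ\tau)^2}}
\]
is smooth, is supported in $D$, and satisfies $w^2+(w\circ\tau)^2=1$.

Let $J>0$ be the absolute value of the Jacobian of $\tau$ with respect to $\sigma$. Put
\[
Wf=wf,\qquad Uf=\sqrt J\,(f\circ\tau),\qquad P_\pm=W(I\pm U)W .
\]
By change of variables $U$ is an isometry of $L^2(S)$, and by the chain rule $U^2=I$. Hence $U$ is self-adjoint, and so are $P_\pm$. The operator $UW^2U$ is multiplication by $(w\circ\tau)^2$, so $W^2+UW^2U=I$. Multiplying this by $U$ gives $W^2U+UW^2=U$. Therefore
\[
P_\pm^2=W\bigl[(W^2+UW^2U)\pm(W^2U+UW^2)\bigr]W=W(I\pm U)W=P_\pm .
\]
Written out, these orthogonal projections are
\[
P_\pm f=w^2f\pm w\,(w\circ\tau)\sqrt J\,(f\circ\tau),
\]
so $P_+f+P_-f=2w^2f$. The first coefficient is supported in $D$. The second is supported in the open set $D\cap\tau(D)$, which $\tau$ maps onto itself. Thus $P_\pm$ are Hestenes operators localized on $D$.
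\end{proof}

Take $a\in G$ that moves some point of $\Omega$ to a different point of $\Omega$. If $D$ is a small enough cap around the first point, then $D$ and $aD$ are disjoint subsets of $\Omega$. With $P_\pm$ and $w$ from Lemma \ref{cap}, define
\begin{equation}\label{def}
P=P_++T_aP_-T_a^{-1},\qquad c=2\int_S w^2\,d\sigma>0 .
\end{equation}
Since $T_aH_{\varphi,\Phi,V}T_a^{-1}=H_{\varphi\circ a^{-1},\,a\Phi a^{-1},\,aV}$, the second summand is localized on $aD$. So $P$ is a Hestenes operator localized on $\Omega$. The two summands are orthogonal projections whose ranges lie in the orthogonal subspaces $L^2(D)$ and $L^2(aD)$. So $P$ is an orthogonal projection.

Let $f\in C(S)$ and $x\in S$. Haar measure is invariant under $b\mapsto ba$, so $T_aP_-T_a^{-1}$ has the same average as $P_-$. Hence
\begin{equation}\label{point}
\begin{aligned}
\int_G (T_bPT_b^{-1}f)(x)\,d\mu(b)
&=\int_G \bigl(T_b(P_++P_-)T_b^{-1}f\bigr)(x)\,d\mu(b)\\
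&=2f(x)\int_G w(b^{-1}x)^2\,d\mu(b)=cf(x).
\end{aligned}
\end{equation}
The last equality holds because $b\mapsto b^{-1}x$ carries $\mu$ to $\sigma$. This proves \eqref{avg} pointwise.

\section{The vector-valued integrals}\label{spaces}

Let $X$ be any space listed in (ii). The list includes $L^2=W^0_2$, so this section also completes (i). We use two textbook properties of these quasi-Banach spaces.
\begin{enumerate}
\item[(A)] The inclusions $C^\infty(S)\subset X\subset\mathcal D'(S)$ are continuous, and $C^\infty(S)$ is dense in $X$.
\item[(B)] Multiplication by a fixed smooth function, and composition with a fixed smooth diffeomorphism of $S$, are bounded on $X$.
\end{enumerate}
For $W^k_p$ and $C^k$ these are elementary. For $\mathbf F^s_{p,q}$ and $\mathbf B^s_{p,q}$ they are the Euclidean results \cite[\S2.3.3]{T1} and \cite[Theorems 4.2.2 and 4.3.2]{T2}, read in a finite atlas; see \cite[Chapter 7]{T2}. The invariance in (B) is what makes these spaces well defined on a manifold.

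By (A), the dual of $X$ separates points, so Pettis integrals are unique. By (B), each $T_b$ is bounded on $X$, and so are $W$, $U$ and $P$. By the Aoki--Rolewicz theorem we may pass to an equivalent quasi-norm for which some positive power is subadditive. In particular, the quasi-norm is then continuous.

\medskip
\noindent\emph{The rotations are uniformly bounded.}
For smooth $f$, the map $b\mapsto T_bf$ is continuous into $C^\infty(S)$, hence into $X$. By density,
\[
E_n:=\{b\in G:\|T_b\|_{X\to X}\le n\}
=\bigcap_{f\in C^\infty(S)}\{b\in G:\|T_bf\|_X\le n\|f\|_X\},
\]
so $E_n$ is closed. The sets $E_1,E_2,\dots$ cover $G$, so by Baire's theorem some $E_n$ has an interior point. By compactness, finitely many translates $g_jE_n$ cover $G$. Thus $\|T_b\|\le n\max_j\|T_{g_j}\|$ for all $b\in G$. Writing $F_f(b)=T_bPT_b^{-1}f$, we obtain a constant $C$ such that
\begin{equation}\label{bound}
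\sup_{b\in G}\|F_f(b)\|_X\le C\|f\|_X\qquad(f\in X).
\end{equation}

\medskip
\noindent\emph{Passage to the limit.}
If $f$ is smooth, then $F_f(b)(x)$ is smooth in $(b,x)$. So $F_f$ is continuous into the Fr\'echet space $C^\infty(S)$, and its Riemann sums converge there. By \eqref{point} their limit is $cf$. By (A) it follows that $F_f:G\to X$ is continuous and that
\begin{equation}\label{weak}
\int_G\Lambda F_f(b)\,d\mu(b)=c\,\Lambda f\qquad(\Lambda\in X').
\end{equation}
For general $f\in X$, take smooth $f_m\to f$ in $X$. By \eqref{bound}, $F_{f_m}\to F_f$ uniformly on $G$. Hence $F_f$ is continuous and satisfies \eqref{weak}, which is \eqref{avg} in the Pettis sense. If $X$ is a Banach space, the continuous function $F_f$ on the compact group $G$ is Bochner integrable, and \eqref{weak} identifies its integral as $cf$. This proves Theorem \ref{main}. \qed

\section{Compact homogeneous spaces}\label{homogeneous}

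The geometry of the sphere was used only in Lemma \ref{cap}, which is a local statement. This gives the following extension.

\begin{corollary}
Let a compact Lie group $G$ act smoothly and transitively on a manifold $M$ of dimension $n\ge1$, equipped with its invariant probability measure. For every nonempty open $\Omega\subset M$ there are a Hestenes operator $P$ localized on $\Omega$ and a constant $c>0$ such that $P$ is an orthogonal projection on $L^2(M)$ and \eqref{avg} holds as a Bochner integral for all $f\in L^2(M)$.
\end{corollary}

\begin{proof}
Choose $a\in G$ and a coordinate ball $D'$ such that $D'$ and $aD'$ are disjoint subsets of $\Omega$. Let $\kappa$ be a diffeomorphism from $D'$ onto a cap $D\subset\mathbb S^n$ as in Lemma \ref{cap}. The invariant measure on $M$ is the volume of an invariant Riemannian metric, so the absolute Jacobian $J_\kappa$ is smooth and positive. The operator $Zf=\sqrt{J_\kappa}\,(f\circ\kappa)$ is unitary from $L^2(D)$ onto $L^2(D')$.

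Let $P'_\pm$ equal $ZP_\pm Z^{-1}$ on $L^2(D')$ and zero on its orthogonal complement. These are orthogonal projections whose sum is multiplication by $2(w\circ\kappa)^2$, extended by zero. Conjugation by $Z$ turns $H_{\varphi,\Phi,V}$ into $H_{\varphi',\Phi',\kappa^{-1}(V)}$, where
\[
\Phi'=\kappa^{-1}\circ\Phi\circ\kappa,\qquad
\varphi'=(\varphi\circ\kappa)\sqrt{J_\kappa/(J_\kappa\circ\Phi')},
\]
and $\varphi'$ is extended by zero. So $P'_\pm$ are Hestenes operators localized on $D'$. The argument from \eqref{def} onward now applies unchanged, with $X=L^2(M)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AWW} P. Auscher, G. Weiss and M. V. Wickerhauser, \emph{Local sine and cosine bases of Coifman and Meyer and the construction of smooth wavelets}, in: Wavelets, Wavelet Anal. Appl. 2, Academic Press, Boston, 1992, 237--256.

\bibitem{BD} M. Bownik and K. Dziedziul, \emph{Smooth orthogonal projections on sphere}, Constr. Approx. \textbf{41} (2015), 23--48.

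\bibitem{BDK1} M. Bownik, K. Dziedziul and A. Kamont, \emph{Smooth orthogonal projections on Riemannian manifold}, Potential Anal. \textbf{54} (2021), 41--94; arXiv:1803.03634.

\bibitem{BDK} M. Bownik, K. Dziedziul and A. Kamont, \emph{Marcinkiewicz averages of smooth orthogonal projections on sphere}, arXiv:2112.12097 (2021).

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Remarques sur l'analyse de Fourier \`a fen\^etre}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{312} (1991), 259--261.

\bibitem{T1} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{T2} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, Basel, 1992.

\end{thebibliography}

\end{document}
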